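\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title{Aleksandrov's problem in $L_p$: Rigidity and a sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1970, Aleksandrov asked for which spaces a map that preserves the distance one must be an isometry. Euclidean spaces of finite dimension at least two have this property by the Beckman--Quarles theorem, and so do strictly convex planes. The question has remained open for $\ell_p^n$ with $n\ge3$ and $p\in(1,2)\cup(2,\infty)$. We prove the following.
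\begin{enumerate}
\item[(1)] For $2\le p\le4$ and every $n\ge2$, each self-map of $\ell_p^n$ preserving the distance one is an affine isometry. The same holds in every $n$-dimensional subspace of $L_p$. The map is not assumed to be measurable, injective or surjective.
\item[(2)] For subspaces of $L_p$, both endpoints are sharp. If $p\in(1,2)\cup(4,\infty)$ is not an even integer, then some finite-dimensional subspace of $L_p$ has a self-map which preserves the distance one and takes finitely many values.
\end{enumerate}
The proof of (1) starts from the kernel inequality with which Ge, Xu and Zhou established Kusner's conjecture for $2\le p\le4$.
\end{abstract}

\section{Introduction}
Let $X$ be a real normed space. We call $f:X\to X$ a \emph{unit map} if $\|f(x)-f(y)\|=1$ whenever $\|x-y\|=1$. In other words, $f$ is an endomorphism of the unit distance graph of $X$. We say that $X$ has the \emph{Beckman--Quarles property} if all its unit maps are affine isometries. This paper studies the property for the spaces $\ell_p^n=(\R^n,\|\cdot\|_p)$ and, more generally, for finite-dimensional subspaces of $L_p=L_p[0,1]$.

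\subsection{Aleksandrov's problem}
Beckman and Quarles~\cite{BQ} proved in 1953 that $\ell_2^n$ has this property for every $n\ge2$. Some condition on the norm is needed, since rounding every coordinate down is a unit map of $\ell_\infty^n$. The following question goes back to Aleksandrov~\cite{Ale} and is known as the conservative distance problem.

\begin{ques}[Aleksandrov's problem]
Which normed spaces of finite dimension $n\ge2$ have the Beckman--Quarles property?
\end{ques}

Much of the literature places further hypotheses on the map. Benz and Berens~\cite{BB} showed that, in a strictly convex space of dimension at least two, a map preserving both $1$ and an integer $N\ge2$ is an affine isometry. Rassias and \v Semrl~\cite{RS} studied maps that preserve the distance one in both directions. Without extra hypotheses, the known positive results for non-Euclidean norms are planar. Strictly convex planes have the property (see Tyszka~\cite{Tys} for a finite version), and Geh\'er~\cite{Geh} extended this to all planes whose unit circle contains no segment of length greater than one. See~\cite{Bik} for a recent account. We know of no published result that decides the question for any $\ell_p^n$ with $n\ge3$ and $p\in(1,2)\cup(2,\infty)$.

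The difficulty is that the Euclidean proof produces new preserved distances by gluing regular simplices, and this works because all unit simplices are congruent. In $\ell_p^n$ the group of linear isometries is finite, and the distances created by gluing depend on the position of the simplices.

Our starting point is the recent theorem of Ge, Xu and Zhou~\cite{GXZ} that equilateral sets in $\ell_p^n$ have at most $n+1$ points when $2\le p\le4$. Their key observation is that, on any finite set of reals, $-|x-y|^p$ becomes conditionally negative definite after a multiple of $|x-y|^2$ is added. We apply the underlying inequality to configurations in which one distance is unknown. It then controls on which side of a hyperplane a point lies, and this can replace congruence.

\begin{theorem}\label{thm:main}
Let $2\le p\le4$, and let $X$ be a subspace of $L_p$ with $2\le\dim X<\infty$. Then every unit map of $X$ is an affine isometry.
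\end{theorem}

In particular, Aleksandrov's problem has a positive answer for $\ell_p^n$ for all $n\ge2$ and $2\le p\le4$. The theorem also covers complex $\ell_p^n$ and $\ell_p$-sums of Euclidean spaces, which embed isometrically in $L_p$. These spaces can be far from Euclidean: the Banach--Mazur distance from $\ell_p^n$ to $\ell_2^n$ is $n^{1/2-1/p}$.

\subsection{Exponents outside $[2,4]$}
It is natural to ask whether the interval $[2,4]$ comes only from the method. For equilateral sets it does not. Swanepoel~\cite{Swa} found more than $n+1$ equilateral points in $\ell_p^n$ for $1<p<2$ and large $n$, and such sets are now also known for $p>4$ by work of Chalmers~\cite{Cha}, Xiong~\cite{Xio}, and Chalmers and Ziegler~\cite{CZ}. Our second theorem shows that the same two thresholds govern Aleksandrov's problem for subspaces of $L_p$.

\begin{theorem}\label{thm:sharp}
Let $p\in(1,2)\cup(4,\infty)$ be not an even integer. Then for some $n\ge2$ there are an $n$-dimensional subspace $X$ of $L_p$ and a unit map of $X$ that takes at most $2n$ values.
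\end{theorem}

The proof adapts the colouring of typical norms due to Alon, Buci\'c and Davies~\cite{ABD}. Since $\ell_1^2$ is isometric to $\ell_\infty^2$, the two theorems give the following classification.

\begin{cor}
Let $1\le p<\infty$ with $p\notin\{6,8,10,\dots\}$. All subspaces of $L_p$ of finite dimension at least two have the Beckman--Quarles property if and only if $2\le p\le4$.
\end{cor}

\section{Aleksandrov's problem for $p\in[2,4]$}
A \emph{clique} is a set whose pairwise distances all equal one. A unit map sends every clique to a clique of the same size. For a nonempty clique $B\subseteq X$, put
\[
L(B):=\{x\in X:\|x-b\|=1\text{ for all }b\in B\}.
\]
Let $X_B:=X/\spn(B-B)$, and let $\pi_B(x)\in X_B$ be the class of $x-b$, which does not depend on $b\in B$. A set $Y\subseteq X$ is \emph{coarsely dense} if $\sup_{x\in X}\dist(x,Y)<\infty$.

\subsection{Useful tools}
In the first three lemmas, $2\le p\le4$ and $X$ is a subspace of $L_p$ of finite dimension $n\ge2$. The first is the form in which we use the idea of~\cite[Section~2]{GXZ}. Its scalar version also appears in interpolation theory~\cite{Mic}.

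\begin{lemma}\label{lem:kernel}
If $x_1,\dots,x_m\in X$ and $\lambda_1,\dots,\lambda_m\in\R$ satisfy $\sum_i\lambda_i=0$ and $\sum_i\lambda_ix_i=0$, then
\[
\sum_{i,j=1}^m\lambda_i\lambda_j\|x_i-x_j\|^p\ge0.
\]
\end{lemma}

The second lemma describes all extensions of a clique. Part (1) is essentially the bound of~\cite{GXZ}. The fact that cliques extend to $n+1$ points is due to Chalmers, as reported in the introduction of~\cite{Cha}.

\begin{lemma}\label{lem:link}
Let $B\subseteq X$ be a nonempty clique.
\begin{enumerate}
\item[\textup{(1)}] $B$ is affinely independent. In particular, $|B|\le n+1$.
\item[\textup{(2)}] If $|B|\le n$, then $x\mapsto\R_{>0}\,\pi_B(x)$ is a homeomorphism from $L(B)$ onto the sphere of rays of $X_B$.
\item[\textup{(3)}] If $x,y\in L(B)$ correspond to opposite rays, then $\|x-y\|\ge2^{1/p}$.
\end{enumerate}
\end{lemma}

Thus, for a clique $F$ of size $n$, the set $L(F)$ consists of exactly two points, one on each side of the affine hull of $F$. We call them the \emph{apexes} of $F$. The third lemma says that they are never identified.

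\begin{lemma}\label{lem:fold}
If $x,y$ are the two apexes of a clique of size $n$, then $f(x)\ne f(y)$ for every unit map $f$.
\end{lemma}

The next lemma is purely affine. We identify a simplex with its vertex set, and simplices converge when their vertices do, in some order.

\begin{lemma}\label{lem:cover}
Let $\mathcal T$ be a nonempty family of affinely independent $(n+1)$-point subsets of $\R^n$, of bounded diameter and closed under limits. Suppose that whenever an $n$-point set $F$ lies in a member of $\mathcal T$, it lies in two members on opposite sides of the affine hull of $F$. Then $\bigcup_{\sigma\in\mathcal T}\conv\sigma=\R^n$.
\end{lemma}

The last tool turns a coarse conclusion into an exact one. Note that its hypothesis concerns all unit maps at once.

\begin{theorem}\label{thm:criterion}
Let $X$ be a smooth and strictly convex normed space with $2\le\dim X<\infty$. If every unit map of $X$ has coarsely dense image, then $X$ has the Beckman--Quarles property.
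\end{theorem}

\subsection{Sketch of the proof}
By Lemma~\ref{lem:link}, a clique of size $n+1$ can be ``reflected'' in a facet by exchanging the two apexes. This operation need not come from an isometry, but by Lemma~\ref{lem:fold} it commutes with every unit map. The images of the cliques can therefore be continued across every facet, and Lemma~\ref{lem:cover} shows that they spread over the whole space.

To pass from this to rigidity, we regard the unit maps fixing the origin as a compact semigroup. Each of them can be composed with another to give a retraction. A retraction with coarsely dense image turns out to be the identity, because distant fixed points determine the image of every point. Hence all unit maps are invertible, and invertible ones are easily seen to be affine.

\subsection{Proof of Theorem~\ref{thm:main}}
Put $n:=\dim X$, and let $f$ be a unit map. By Lemma~\ref{lem:link}, cliques of size $n+1$ exist. Let $\mathcal T$ consist of all limits of sequences $f(\sigma_k)$, where each $\sigma_k$ is such a clique. Every member of $\mathcal T$ is a clique of size $n+1$, so it is affinely independent. The family $\mathcal T$ is closed under limits.

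Let $F\cup\{a\}\in\mathcal T$ with $|F|=n$. Choose cliques $F_k\cup\{x_k\}$ with $f(F_k)\to F$ and $f(x_k)\to a$, and let $y_k$ be the other apex of $F_k$. By Lemma~\ref{lem:fold}, $f(x_k)$ and $f(y_k)$ are the two apexes of $f(F_k)$, so their distance is at least $2^{1/p}$. Along a subsequence, $f(y_k)$ converges to a point $a'\ne a$. Then $F\cup\{a'\}\in\mathcal T$, and $a,a'$ are the two apexes of $F$. They lie on opposite sides of its affine hull.

Lemma~\ref{lem:cover} now shows that every point of $X$ lies within distance one of the closure of $f(X)$. So every unit map has coarsely dense image. As $X$ is smooth and strictly convex, Theorem~\ref{thm:criterion} finishes the proof.\qed

\subsection{Proofs of the tools}
\subsubsection{Cliques in subspaces of $L_p$}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By pointwise integration, it suffices to treat real numbers $x_i$. By continuity in $p$, we may then assume $2<p<4$. The function $g(s):=\cos s-1+s^2/2$ is nonnegative and is $O(\min\{s^2,s^4\})$. Hence
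\[
\int_0^\infty g(ts)\,t^{-1-p}\,dt=c_p|s|^p,\qquad 0<c_p<\infty.
\]
The two linear conditions give $\sum_{i,j}\lambda_i\lambda_j=\sum_{i,j}\lambda_i\lambda_j(x_i-x_j)^2=0$. Therefore
\[
c_p\sum_{i,j}\lambda_i\lambda_j|x_i-x_j|^p=\int_0^\infty\Bigl|\sum_j\lambda_je^{\ii tx_j}\Bigr|^2t^{-1-p}\,dt\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
For an affine dependence $\lambda$ of a clique, Lemma~\ref{lem:kernel} reads $-\sum_i\lambda_i^2\ge0$. This proves (1), and shows that $\pi_B$ does not vanish on $L(B)$.

Suppose that $x,y\in L(B)$ and $\pi_B(y)=t\pi_B(x)$. There is an affine dependence with coefficient $1$ at $y$, coefficient $-t$ at $x$, and coefficients $\mu_b$ at the points of $B$. The only distance involved that may differ from one is $\delta:=\|x-y\|$. Lemma~\ref{lem:kernel} gives
\[
0\le-\Bigl(1+t^2+\sum_b\mu_b^2\Bigr)-2t(\delta^p-1)\le-(1-t)^2-2t\delta^p.
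\]
If $t>0$, then $\delta=0$, so the map in (2) is injective. If $t<0$, then $2|t|\delta^p\ge(1+|t|)^2\ge4|t|$, which proves (3).

Since $L(B)$ is compact, it remains to prove surjectivity in (2). We use induction on $|B|$, the case $|B|=1$ being clear. Write $B=B'\cup\{b\}$ with $b\notin B'$, so that $X_B=X_{B'}/\R\pi_{B'}(b)$. Let $0\ne w\in X_B$, and lift it to $w'\in X_{B'}$. By induction, the rays through
\[
\pi_{B'}(b)\cos\theta+w'\sin\theta,\qquad 0\le\theta\le\pi,
\]
correspond to a path in $L(B')$. The path starts at $b$, and by (3) it ends at distance greater than one from $b$. Some interior point of the path is therefore at distance one from $b$. This point belongs to $L(B)$, and $\pi_B$ maps it to a positive multiple of $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
We construct an analogue of the Moser spindle~\cite{MM}. Write the clique as $B\cup\{b\}$ with $|B|=n-1$. By Lemma~\ref{lem:link}, $C:=L(B)$ is homeomorphic to a circle. Orient the plane $X_B$. For $c\in C$, exactly one apex $c'$ of $B\cup\{c\}$ satisfies $\det(\pi_B(c),\pi_B(c'))>0$, and we denote it by $\tau(c)$. The determinant is negative for the other apex. Hence $\tau$ is a bijection of $C$, and the other apex is $\tau^{-1}(c)$. The determinant never vanishes at a pair of points of $C$ at distance one, so the graph of $\tau$ is closed. Thus $\tau$ is a homeomorphism.

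Put $w(c):=\tau(c)-\tau^{-1}(c)$. We may assume that $w(b)=y-x$, and we know that $\|w(b)\|>1$. The sums $\sum_{k=1}^Kw(\tau^kb)$ telescope, so they stay bounded. Consequently
\[
\frac1K\sum_{k=1}^K\bigl(w(b)-w(\tau^kb)\bigr)\longrightarrow w(b),
\]
and $\|w(b)-w(c)\|>1$ for some $c\in C$. As $C$ is connected, there is also $c\in C$ with $\|w(b)-w(c)\|=1$. Translating $B\cup\{c\}$, we obtain a clique $F'$ of size $n$ with apexes $x$ and $z:=x+w(c)$, where $\|y-z\|=1$.

If $f(x)=f(y)$, then $\|f(x)-f(z)\|=1$. So $f(F')\cup\{f(x),f(z)\}$ is a clique of size $n+2$, contrary to Lemma~\ref{lem:link}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:cover}}
For $\emptyset\ne F\subseteq\sigma\in\mathcal T$, fix $a\in F$, put $V_F:=\spn(F-F)$, and define
\[
K_F(\sigma):=V_F+\sum_{v\in\sigma\setminus F}\R_{\ge0}\,(v-a),\qquad
W_F:=\bigcup_{F\subseteq\sigma\in\mathcal T}K_F(\sigma).
\]
Thus $K_F(\sigma)$ is the cone of directions that enter $\conv\sigma$ from a relative interior point of $\conv F$. The members of $\mathcal T$ containing $F$ form a compact family of nondegenerate simplices, so $W_F$ is closed.

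\begin{claim}
$W_F=\R^n$ for every such $F$.
\end{claim}
\begin{poc}
We use downward induction on $|F|$. The case $|F|=n+1$ is trivial, and the case $|F|=n$ is the hypothesis. Let $|F|\le n-1$, and suppose that $W_F\ne\R^n$. The set $\R^n\setminus V_F$ is connected, and it meets both $W_F$ and its complement. So $W_F$ has a boundary point outside $V_F$. Choose $z\notin W_F$ so close to that point that a nearest point $w\in W_F$ to $z$ also lies outside $V_F$.

For some $\sigma\in\mathcal T$ and some $G$ with $F\subsetneq G\subseteq\sigma$, we have
\[
w\in V_F+\sum_{v\in G\setminus F}\R_{>0}\,(v-a).
\]
By induction, $z-w\in K_G(\sigma')$ for some $\sigma'\in\mathcal T$ containing $G$. Then $w+t(z-w)\in K_F(\sigma')\subseteq W_F$ for small $t>0$. This point is closer to $z$ than $w$ is, a contradiction.
\end{poc}

The set $U:=\bigcup_\sigma\conv\sigma$ is closed. Suppose that $z\notin U$, and let $w\in U$ be a nearest point. Then $w$ lies in the relative interior of $\conv F$ for some $F\subseteq\sigma\in\mathcal T$. By the claim, $z-w\in K_F(\sigma')$ for some $\sigma'\supseteq F$. So $w+t(z-w)\in U$ for small $t>0$, which is again a contradiction.\qed

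\subsubsection{Proof of Theorem~\ref{thm:criterion}}
Let $X$ be as in the theorem. Its unit sphere is connected, so every vector of norm at most $2$ is a sum of two unit vectors. By induction, a vector of norm at most $m$ is a sum of $m$ unit vectors for every integer $m\ge2$. Hence every unit map $f$ satisfies
\begin{equation}\label{eq:lip}
\|x-y\|\le m\ \Longrightarrow\ \|f(x)-f(y)\|\le m\qquad(m=2,3,\dots).
\end{equation}
We first treat retractions.

\begin{prop}\label{prop:retract}
If $e$ is a unit map with $e\circ e=e$ and $Y:=e(X)$ is coarsely dense, then $e$ is the identity.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:retract}]
The map $e$ fixes $Y$ pointwise. By~\eqref{eq:lip}, there is $D$ with $\|e(z)-z\|\le D$ for all $z\in X$. Suppose that $d:=\|x-e(x)\|>0$ for some $x$. Put $u_0:=(x-e(x))/d$, let $\psi$ be the norm-one functional with $\psi(u_0)=1$, and fix $0<\varepsilon<\min\{1,d/2\}$.

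\begin{claim}
There is $R>0$ such that every closed ball of radius $R$ contains a point $y\in Y$ with $m-2\varepsilon<\psi(y-x)\le m-\varepsilon$ for some integer $m$.
\end{claim}
\begin{poc}
Choose a unit vector $u$ with $\psi(u)=3\varepsilon/4$, and a norm-one functional $\varphi$ with $\varphi(u)=1$. By strict convexity and compactness, there is $\eta>0$ such that every unit vector $s$ with $\varphi(s)>1-\eta$ satisfies $\varepsilon/2<\psi(s)<\varepsilon$.

Given $z\in X$, put $y_k:=e(z+ku)$. The steps $s_k:=y_{k+1}-y_k$ are unit vectors, and for every $K$,
\[
\sum_{k=0}^{K-1}\bigl(1-\varphi(s_k)\bigr)=K-\varphi(y_K-y_0)\le2D.
\]
So at most $2D/\eta$ steps have $\varphi(s_k)\le1-\eta$. For a suitable $K$ independent of $z$, the first $K$ steps therefore include $\lceil4/\varepsilon\rceil$ consecutive ones with $\varepsilon/2<\psi(s_k)<\varepsilon$. Along these steps, $\psi(y_k-x)$ rises by more than $2$ in increments smaller than $\varepsilon$. It must visit an interval $(m-2\varepsilon,m-\varepsilon]$. We may take $R:=K+D$.
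\end{poc}

Apply the claim to the ball centred at $x+Lu_0$, and write $y-x=Lu_0+w$ with $\|w\|\le R$. The norm is differentiable at $u_0$, so as $L\to\infty$,
\[
\|y-x\|=L+\psi(w)+o(1)=\psi(y-x)+o(1)\le m-\varepsilon+o(1).
\]
For large $L$ we thus have $m\ge2$ and $\|y-x\|\le m$. Since $e(y)=y$, \eqref{eq:lip} gives $\|y-e(x)\|\le m$. It follows that
\[
d=\psi(y-e(x))-\psi(y-x)<m-(m-2\varepsilon)=2\varepsilon,
\]
contrary to the choice of $\varepsilon$.
\end{proof}

The next step is modelled on the passage from a finite graph to its core~\cite{HN}. Let $\mathcal S$ be the set of unit maps fixing $0$, with the topology of pointwise convergence. By~\eqref{eq:lip} and Tychonoff's theorem, $\mathcal S$ is compact. It is a semigroup under composition, and $g\mapsto g\circ h$ is continuous for each fixed $h$. The Ellis--Numakura lemma~\cite{Ell} states that a nonempty compact Hausdorff semigroup with this one-sided continuity contains an idempotent.

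Fix $f\in\mathcal S$, and apply the lemma to the compact subsemigroup $\{g\circ f:g\in\mathcal S\}$. We obtain an idempotent $g\circ f$. Its image is coarsely dense by hypothesis, so it is the identity by Proposition~\ref{prop:retract}. Every element of $\mathcal S$ thus has a left inverse in $\mathcal S$, and $\mathcal S$ is a group. In particular, $f$ is an automorphism of the unit distance graph.

The remaining argument is classical; compare~\cite{BB,RS}. Two points at distance less than $2$ have at least two common neighbours in this graph, as one sees in a plane containing them. Two points at distance exactly $2$ have only their midpoint, by strict convexity. Hence $f$ preserves the distance $2$, and $f(x+u)+f(x-u)=2f(x)$ for all $x$ and all unit vectors $u$. So
\[
f(x+ku)=f(x)+k\bigl(f(x+u)-f(x)\bigr)\qquad(k\in\Z).
\]
By~\eqref{eq:lip}, $f(x+ku)-f(ku)$ is bounded in $k$, which forces $f(x+u)=f(x)+f(u)$. Unit vectors generate $X$ as a group, so $f$ is additive. It is bounded on the unit ball, hence linear, and it maps the unit sphere into itself. Thus $f$ is a linear isometry. A general unit map is a translate of an element of $\mathcal S$.\qed

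\section{Counterexamples for $p\notin[2,4]$}
Let $|\cdot|$ be the Euclidean norm on $\R^n$, and let $\omega$ be the uniform probability measure on $S^{n-1}$. A finite measure $\mu$ on $S^{n-1}$ is \emph{full} if $\mu\ge c\,\omega$ for some $c>0$. For such $\mu$, the formula
\[
\|x\|_\mu^p:=\int|\langle x,\theta\rangle|^p\,d\mu(\theta)
\]
defines a norm, and $(\R^n,\|\cdot\|_\mu)$ is isometric to a subspace of $L_p$.

\subsection{Sketch of the proof of Theorem~\ref{thm:sharp}}
Suppose that the unit distance graph has a clique of size $2n$ and a proper colouring with $2n$ colours. Sending the colour classes to the points of the clique then gives a unit map. We obtain the clique from a Paley graph, using the failure of Lemma~\ref{lem:kernel} outside $[2,4]$. We obtain the colouring by perturbing the measure. Theorem~\ref{thm:sharp} follows at once from the next two propositions.

\begin{prop}\label{prop:clique}
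Let $p\in(1,2)\cup(4,\infty)$. For some $n\ge2$ and some full measure $\mu$, the space $(\R^n,\|\cdot\|_\mu)$ contains a clique of size $2n$.
\end{prop}

\begin{prop}\label{prop:colour}
Let $p>1$ be not an even integer, and let $n\ge2$. If some full measure on $S^{n-1}$ admits a clique of size $2n$, then for some full measure $\mu'$ the space $(\R^n,\|\cdot\|_{\mu'})$ has a unit map with at most $2n$ values.
\end{prop}

\subsection{Cliques from Paley graphs}
Let $q$ be a large power of $9$, let $\chi$ be the quadratic character of $\F_q$, and put $A_{ij}:=\chi(i-j)$. The matrix $A$ is symmetric and has trace zero, with $A\mathbf1=0$ and $A^2=qI-J$. Its eigenspace $V$ for the eigenvalue $\sqrt q$ has dimension $n:=(q-1)/2$, and the orthogonal projection onto $V$ is
\[
P=\tfrac12\bigl(I-J/q+A/\sqrt q\bigr).
\]
We use Weil's bound~\cite[Theorem~5.41]{LN}: if a monic polynomial $g$ of degree $d$ is not a square, then $|\sum_t\chi(g(t))|\le(d-1)\sqrt q$.

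\begin{lemma}\label{lem:sign}
Let $p\in(1,2)\cup(4,\infty)$. If $q$ is large enough, then some $v\in V$ satisfies
\[
S(v):=\sum_{i,j}A_{ij}|v_i-v_j|^p>0.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:sign}]
\emph{The case $p>4$.} Put $w_0:=T:=\sqrt q/8$. Put $w_k:=1$ for nonzero squares $k$, and $w_k:=0$ for nonsquares. Let $v:=P(\sqrt{w_k}\,\xi_k)_k$, where the $\xi_k$ are independent standard Gaussians. For $i\ne j$, the variable $2(v_i-v_j)$ is a centred Gaussian with variance
\[
s_{ij}=(w_i+w_j)\Bigl(1-\frac{A_{ij}}{\sqrt q}\Bigr)^2+\frac1q\sum_{k\ne i,j}w_k(A_{ik}-A_{jk})^2.
\]
Hence $\mathbb ES(v)$ is a positive multiple of $\sum_{i\ne j}A_{ij}s_{ij}^{p/2}$.

Apply Weil's bound to $(k-i)(k-j)$ and $k(k-i)(k-j)$. It shows that the nonzero squares $k$ contribute $1+O(q^{-1/2})$ to the last term of $s_{ij}$. The index $k=0$ contributes at most $4T/q$. For distinct nonzero $i,j$ we obtain
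\[
s_{ij}=w_i+w_j+1+O(q^{-1/2}),\qquad s_{0j}=T+w_j+1-\tfrac14\chi(j)+O(q^{-1/2}).
\]
The sum of $A_{ij}(w_i+w_j+1)^{p/2}$ over nonzero $i,j$ is a bounded combination of four block sums of $A$. Each block sum is $O(q^{3/2})$, because $A$ has operator norm $\sqrt q$. So the pairs avoiding $0$ contribute $O_p(q^{3/2})$ in total.

On the other hand, $s_{0j}$ equals $T+7/4+o(1)$ for squares $j$ and $T+5/4+o(1)$ for nonsquares. The pairs containing $0$ thus contribute at least a positive constant times $qT^{p/2-1}$, which has order $q^{(p+2)/4}$. This dominates $q^{3/2}$ since $p>4$. Hence $\mathbb ES(v)>0$ for large $q$.

\medskip\noindent
\emph{The case $1<p<2$.} For $a,b>0$, write
\[
a^p+b^p-|a-b|^p=(ab)^{p/2}\kappa(\log a-\log b),\qquad
\kappa(s):=2\cosh\frac{ps}2-\Bigl|2\sinh\frac s2\Bigr|^p.
\]
The left side is a positive semidefinite kernel by Schoenberg's theorem~\cite{Sch}, so $\kappa$ is a positive definite function. It is continuous and decays exponentially. By Bochner's theorem, there is $g\ge0$ with $\int g=\kappa(0)=2$ such that
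\begin{equation}\label{eq:mellin}
a^p+b^p-|a-b|^p=\int_\R a^{z}\,\overline{b^{z}}\,g(t)\,dt,\qquad z=z(t):=\frac p2+\ii t.
\end{equation}

On $\F_3^2$, define $h_0(y_1,y_2):=1+\mathbf1_{y_1=0}+\mathbf1_{y_2=0}$. Its Fourier transform is supported on $\Lambda_0:=\{\xi:\xi_1\xi_2=0\}$. Let $\beta(t)$ be the proportion of the squared $L_2$-norm of $h_0^z$ carried by the frequencies in $\Lambda_0$. If $\beta(t)=1$, then $h_0^z$ is a function of $y_1$ plus a function of $y_2$, and so $3^z-2\cdot2^z+1=0$. This happens for only countably many $t$. By dominated convergence, we can fix $r$ with
\[
\int_\R\bigl(1-2\beta(t)^r\bigr)g(t)\,dt>0.
\]
Let $h:=h_0^{\otimes r}$ on $\F_3^{2r}$, and let $\Lambda:=\Lambda_0^r$.

For $a\ne0$, the additive character $i\mapsto\exp(2\pi\ii\operatorname{Tr}(ai)/3)$ of $\F_q$ is an eigenvector of $A$ with eigenvalue $\epsilon(a)\sqrt q$. Here $\epsilon=\pm\chi$, with the sign given by the Gauss sum. For large $q$, there is an $\F_3$-linear injection $\iota:\F_3^{2r}\to\F_q$ such that
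\[
\epsilon(\iota\xi)=1\quad(0\ne\xi\in\Lambda),\qquad \epsilon(\iota\xi)=-1\quad(\xi\notin\Lambda).
\]
Indeed, we can choose the images of the basis vectors one at a time. Since $\Lambda=-\Lambda$ and $\chi(-1)=1$, each step asks for $t\in\F_q$ with prescribed signs $\chi(t+a)$ at boundedly many distinct $a$. Such $t$ exists by Weil's bound; this is the extension property of Paley graphs~\cite{BT}.

Define $\iota^*:\F_q\to\F_3^{2r}$ by $\xi\cdot\iota^*(i)=\operatorname{Tr}(i\,\iota\xi)$, and let $v$ be $h\circ\iota^*$ minus its mean. Then $v\in V$. Using $A\mathbf1=0$, \eqref{eq:mellin} and Parseval's identity, we get
\begin{align*}
S(v)&=q^{3/2}\int_\R\Bigl(\sum_{\xi\notin\Lambda}|\widehat{h^z}(\xi)|^2-\sum_{0\ne\xi\in\Lambda}|\widehat{h^z}(\xi)|^2\Bigr)g(t)\,dt\\
&\ge q^{3/2}\,\mathbb E(h^p)\int_\R\bigl(1-2\beta(t)^r\bigr)g(t)\,dt>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
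Take $v$ from Lemma~\ref{lem:sign}, and let $x_i\in V$ be the $i$-th column of $P$. The group $G$ of maps $i\mapsto ai+b$, with $a$ a nonzero square, acts on $V$ by permuting coordinates. It is transitive on the pairs with $A_{ij}=1$ and on those with $A_{ij}=-1$, and the two classes have equal size. For $t>0$, consider the norm on $V$ given by
\[
\|x\|^p:=|x|^p+t\sum_{\gamma\in G}|\langle x,\gamma v\rangle|^p.
\]
It comes from a full measure. At $x=x_i-x_j$ with $i\ne j$, the first term is $(1-A_{ij}/\sqrt q)^{p/2}$, which is smaller when $A_{ij}=1$. The sum equals $\sum_\gamma|(\gamma v)_i-(\gamma v)_j|^p$. It depends only on $A_{ij}$, and it is larger when $A_{ij}=1$ because $S(v)>0$. So for some $t>0$ all $q=2n+1$ points are equidistant. It remains to rescale and delete one point.
\end{proof}

\subsection{Colouring after a perturbation}
The following lonely runner type statement is a form of the main tool of Alon, Buci\'c and Davies~\cite{ABD}, and we claim no novelty for it. For completeness we give a proof, which uses the reweighting of Barthe~\cite{Bar} and an extremal choice in the style of Bang~\cite{Ban}.

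\begin{lemma}\label{lem:runner}
Let $(a_i)_{i\in I}$ be vectors in a $\Q$-vector space $E$ such that every finite subfamily of size $k$ has rank at least $k/n$. For any reals $c_i$, there is a homomorphism $\phi:E\to\R/\Z$ with $\dist(\phi(a_i)+c_i,\Z)\ge\frac1{2n}$ for all $i$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:runner}]
The group $\operatorname{Hom}(E,\R/\Z)$ is compact, so it suffices to obtain the bound $\frac1{2n}-\varepsilon$ for finite $I$ and every $\varepsilon>0$. We may assume that the $a_i$ lie in $\Z^\ell$ and span $E=\Q^\ell$. By Edmonds' matroid partition theorem~\cite{Edm}, $I$ is covered by $n$ subsets that index bases. Let $\gamma_i\ge1/n$ be the proportion of these subsets containing $i$.

Put $M(t):=\sum_ie^{t_i}a_ia_i^{\mathsf T}$. Applying the Cauchy--Binet formula to each of the $n$ bases and averaging shows that $\log\det M(t)-\sum_i\gamma_it_i\ge0$. A smooth function that is bounded below has points of arbitrarily small gradient. So we can choose weights $w_i=e^{t_i}$ with
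\[
\tau_i:=w_i\,a_i^{\mathsf T}M(t)^{-1}a_i\ge\frac1n-2\varepsilon\qquad(i\in I).
\]
Give $\R^I$ the inner product with weights $w_i$. Let $\Pi$ project onto the orthogonal complement of $\{(\langle\xi,a_i\rangle)_i:\xi\in\R^\ell\}$. The coordinate vectors $e_i$ satisfy $\|\Pi e_i\|^2=w_i(1-\tau_i)$.

Choose $\xi\in\R^\ell$ and $k\in\Z^I$ minimizing the norm of $r:=(\langle\xi,a_i\rangle+c_i-k_i-\frac12)_i$. The minimum exists by periodicity in $\xi$, and $r=\Pi r$. Changing $k_i$ by one and optimizing $\xi$ again gives
\[
\|r\|^2\le\|\Pi(r\pm e_i)\|^2=\|r\|^2\pm2w_ir_i+w_i(1-\tau_i).
\]
Thus $|r_i|\le(1-\tau_i)/2$, so $\dist(\langle\xi,a_i\rangle+c_i,\Z)\ge\tau_i/2$.
\end{proof}

The idea that a generic norm has few rational relations among its unit vectors is due to Matou\v sek~\cite{Mat} and Alon, Buci\'c and Sauermann~\cite{ABS}. We need a version that stays inside $L_p$ and keeps a prescribed clique.

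\begin{proof}[Proof of Proposition~\ref{prop:colour}]
Let $\mu\ge c\,\omega$ admit a clique $x_1,\dots,x_{2n}$. For $\rho\in C(S^{n-1})$, put
\[
\Phi_\rho(z):=\int|\langle z,\theta\rangle|^p\rho(\theta)\,d\omega(\theta),\qquad N_\rho(z):=\|z\|_\mu^p+\Phi_\rho(z).
\]
If $\|\rho\|_\infty<c$, then $N_\rho$ is the $p$-th power of the norm of the full measure $\mu+\rho\,\omega$.

Let $z_1,\dots,z_k$ be nonzero and pairwise nonparallel. Since $p$ is not even, the functions $\theta\mapsto|\langle z_a,\theta\rangle|^p$ on $\R^n$ fail to be $C^\infty$ exactly along distinct hyperplanes. They are therefore linearly independent, and so
\begin{equation}\label{eq:onto}
\rho\mapsto\bigl(\Phi_\rho(z_a)\bigr)_{a=1}^k\quad\text{maps $C(S^{n-1})$ onto $\R^k$.}
\end{equation}

The vectors $x_i-x_j$ with $i<j$ are pairwise nonparallel. Otherwise $x_i-x_j=x_k-x_l$ for two different ordered pairs, so $2(x_i-x_j)=(x_i-x_l)+(x_k-x_j)$. Strict convexity then forces $l=j$ and $k=i$, a contradiction. By~\eqref{eq:onto} and continuity, every configuration $y_1,\dots,y_{2n}$ sufficiently close to the given one is a clique for some $\rho$ with $\|\rho\|_\infty<c$, and has pairwise nonparallel differences. Fix such a configuration with $y_2-y_1,\dots,y_{2n}-y_1$ linearly independent over $\Q$, and let $W$ be the rational span of these vectors. The set
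\[
\mathcal A:=\{\rho:\|\rho\|_\infty<c,\ N_\rho(y_i-y_j)=1\text{ for all }i\ne j\}
\]
is a nonempty open subset of a closed affine subspace of $C(S^{n-1})$. Hence it is a Baire space. For $\rho\in\mathcal A$, let $U_\rho$ contain one vector from each pair $\pm u$ with $N_\rho(u)=1$, omitting the pairs $\pm(y_i-y_j)$.

\begin{claim}
There is $\rho\in\mathcal A$ such that any $k$ vectors of $U_\rho$ have rank at least $k/n$ in the $\Q$-vector space $\R^n/W$.
\end{claim}
\begin{poc}
If $\rho$ fails, then for some $\ell\ge0$ and $k=n\ell+1$ there are $u=(u_1,\dots,u_\ell)\in\R^{n\ell}$ and $k$ distinct elements of $U_\rho$ of the form
\[
z_a(u)=w_a+\sum_{b=1}^\ell r_{ab}u_b,\qquad w_a\in W,\ r_{ab}\in\Q.
\]
There are countably many choices of $\ell,(w_a),(r_{ab})$; fix one. Let $\Omega$ be the open set of those $u$ for which the $z_a(u)$ and the $y_i-y_j$ with $i<j$ are nonzero and pairwise nonparallel.

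Given $u^0\in\Omega$, use~\eqref{eq:onto} to choose $\rho_1,\dots,\rho_k$ with $\Phi_{\rho_b}(y_i-y_j)=0$ and $\Phi_{\rho_b}(z_a(u^0))=\delta_{ab}$. The matrix $H(u):=(\Phi_{\rho_b}(z_a(u)))_{a,b}$ is invertible on a closed ball $K\subseteq\Omega$ centred at $u^0$. The set
\[
\mathcal B_K:=\{\rho\in\mathcal A:\text{for some }u\in K,\ N_\rho(z_a(u))=1\text{ for all }a\}
\]
is closed in $\mathcal A$. Fix $\rho\in\mathcal A$. If $\rho+\sum_bt_b\rho_b\in\mathcal B_K$, then $t\in\R^k$ lies in the image of $K$ under the Lipschitz map
\[
u\mapsto H(u)^{-1}\bigl(1-N_\rho(z_a(u))\bigr)_a.
\]
This image has measure zero because $k>n\ell$. So $\mathcal B_K$ is nowhere dense. Countably many such balls cover $\Omega$, and the claim follows from Baire's theorem.
\end{poc}

Fix this $\rho$, and put $\mu':=\mu+\rho\,\omega$. Choose a $\Q$-linear map $\phi_0:\R^n\to\R$ with $\phi_0(y_i-y_j)=(i-j)/(2n)$. Apply Lemma~\ref{lem:runner} to the images of the vectors $u\in U_\rho$ in $\R^n/W$, with shifts $\phi_0(u)$. Adding $\phi_0$ to the resulting homomorphism gives a homomorphism $\phi:\R^n\to\R/\Z$ with
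\[
\dist(\phi(u),\Z)\ge\frac1{2n}\qquad\text{whenever }\|u\|_{\mu'}=1.
\]
For $u=y_i-y_j$ this holds by the choice of $\phi_0$. Define $f(x):=y_j$ when $\phi(x)\in[\frac{j-1}{2n},\frac j{2n})$. Points at distance one fall into different arcs, so $f$ is a unit map.
\end{proof}

\section{Concluding remarks}
We have shown that $\ell_p^n$, and every other $n$-dimensional subspace of $L_p$, has the Beckman--Quarles property when $n\ge2$ and $2\le p\le4$. Apart from smoothness and strict convexity, the only feature of $L_p$ used in the proof is Lemma~\ref{lem:kernel}.

Two cases are not settled here. The spaces in Theorem~\ref{thm:sharp} are generic subspaces, and our argument says nothing about $\ell_p^n$ itself outside the interval.

\begin{ques}
Does $\ell_p^n$ have the Beckman--Quarles property for all $n\ge3$ and $p\in(1,2)\cup(4,\infty)$?
\end{ques}

By Theorem~\ref{thm:criterion}, it would be enough to prove that all its unit maps have coarsely dense image. Theorem~\ref{thm:sharp} shows that, when $p$ is not even, such a proof must use more than an embedding in $L_p$.

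For even $p\ge6$, Proposition~\ref{prop:clique} still supplies the clique. However, the $p$-th power of the norm is then a polynomial, so~\eqref{eq:onto} fails and we do not obtain the colouring.

\begin{ques}
Let $p\ge6$ be an even integer. Does every subspace of $L_p$ of finite dimension at least two have the Beckman--Quarles property?
\end{ques}

\begin{thebibliography}{99}
\small
\bibitem{Ale} A.~D. Aleksandrov. Mappings of families of sets. \emph{Soviet Math. Dokl.}, 11:116--120, 1970.
\bibitem{ABD} N.~Alon, M.~Buci\'c, and J.~Davies. Hadwiger--Nelson problem for typical norms. arXiv:2609.36220, 2026.
\bibitem{ABS} N.~Alon, M.~Buci\'c, and L.~Sauermann. Unit and distinct distances in typical norms. \emph{Geom. Funct. Anal.}, 35, 2025. arXiv:2302.09058.
\bibitem{Ban} T.~Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.}, 2:990--993, 1951.
\bibitem{Bar} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.
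\bibitem{BQ} F.~S. Beckman and D.~A. Quarles, Jr. On isometries of Euclidean spaces. \emph{Proc. Amer. Math. Soc.}, 4:810--815, 1953.
\bibitem{BB} W.~Benz and H.~Berens. A contribution to a theorem of Ulam and Mazur. \emph{Aequationes Math.}, 34:61--63, 1987.
\bibitem{Bik} A.~I. Bikeev. Isomorphisms of unit distance graphs of layers. arXiv:2505.07799, 2025.
\bibitem{BT} B.~Bollob\'as and A.~Thomason. Graphs which contain all small graphs. \emph{European J. Combin.}, 2:13--15, 1981.
\bibitem{Cha} L.~R. Chalmers. Kusner's conjecture on equilateral sets is false. arXiv:2608.14013, 2026.
\bibitem{CZ} L.~R. Chalmers and A.~S. Ziegler. Equilateral sets in $\ell_p^n$ beyond $n+1$: Linear excess and dimension cost. arXiv:2610.13983, 2026.
\bibitem{Edm} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:67--72, 1965.
\bibitem{Ell} R.~Ellis. Distal transformation groups. \emph{Pacific J. Math.}, 8:401--405, 1958.
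\bibitem{GXZ} H.-J. Ge, Z.~Xu, and Y.~Zhou. Kusner's conjecture: Exact values and linear bounds. arXiv:2606.03987, 2026.
\bibitem{Geh} Gy.~P. Geh\'er. A contribution to the Aleksandrov conservative distance problem in two dimensions. \emph{Linear Algebra Appl.}, 481:280--287, 2015.
\bibitem{HN} P.~Hell and J.~Ne\v set\v ril. The core of a graph. \emph{Discrete Math.}, 109:117--126, 1992.
\bibitem{LN} R.~Lidl and H.~Niederreiter. \emph{Finite Fields}. Cambridge University Press, second edition, 1997.
\bibitem{Mat} J.~Matou\v sek. The number of unit distances is almost linear for most norms. \emph{Adv. Math.}, 226:2618--2628, 2011.
\bibitem{Mic} C.~A. Micchelli. Interpolation of scattered data: distance matrices and conditionally positive definite functions. \emph{Constr. Approx.}, 2:11--22, 1986.
\bibitem{MM} L.~Moser and W.~Moser. Solution to problem 10. \emph{Canad. Math. Bull.}, 4:187--189, 1961.
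\bibitem{RS} Th.~M. Rassias and P.~\v Semrl. On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings. \emph{Proc. Amer. Math. Soc.}, 118:919--925, 1993.
\bibitem{Sch} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.}, 44:522--536, 1938.
\bibitem{Swa} K.~J. Swanepoel. A problem of Kusner on equilateral sets. \emph{Arch. Math.}, 83:164--170, 2004.
\bibitem{Tys} A.~Tyszka. A discrete form of the Beckman--Quarles theorem for two-dimensional strictly convex normed spaces. arXiv:math/0008135, 2000.
\bibitem{Xio} N.~Xiong. Kusner's conjecture is false for $p>4$. arXiv:2609.14794, 2026.
\end{thebibliography}
\end{document}
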